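# Finite Models and Irrelevant Worlds for Intuitionistic Modal Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kavvos showed that categories of product-preserving presheaves are complete for the equality of proofs in intuitionistic logic with two adjoint modalities. We determine for which sets of connectives ordinary presheaves suffice. If a formula has no negative occurrence of falsity, or none of disjunction, then *finite* two-dimensional Kripke models separate its proofs, and equality of these proofs is decidable. In the presence of falsity, disjunction and either modality, even the class of all toposes is incomplete. Completeness is restored by allowing worlds at which proofs are irrelevant: every small model embeds fully and faithfully into the sheaves on a space that are subsingletons over a fixed open set.

**Keywords:** intuitionistic modal logic, Kripke semantics, stable semantics, equality of proofs, finite model property, coproducts, quasitoposes

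## 1 Introduction

Two-dimensional Kripke semantics [14] interprets formulas as presheaves, proofs as natural transformations, and adjoint modalities $\blacklozenge\dashv\Box$ by a profunctor. One would like to know whether it tells distinct proofs apart. The Yoneda embedding does not answer this, because it fails to preserve coproducts.

Kavvos [15] avoids the difficulty by changing the semantics. His *stable models* are the categories $[\mathcal D^{\rm op},\mathbf{Set}]_\times$ of product-preserving presheaves on a distributive category, equipped with an adjunction. He proves that they are complete for the equality of modal proofs. The separating model is built from the whole syntax, so it gives no decision procedure. The theorem also leaves open whether the change of semantics was necessary.

### Completeness

Without modalities it was not: Scherer [17] proved that finite sets are complete for the $\lambda$-calculus with sums and an empty type. For $\to$ and $\Box$, completeness of possible-world models and decidability are due to Valliappan, Ruch and Tomé Cortiñas [20].

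With all the connectives the change is necessary. Writing $2=1+1$, the equation
$$k:\neg\neg\Box0,\ \ f:\Box2\to2\ \ \vdash\ \ f(\mathsf{shut}\ \mathsf{true})=f(\mathsf{shut}\ \mathsf{false})$$
holds in every topos with an adjunction, but is not derivable (Theorem 2.1).

### Finite models

This example eliminates both an empty type and a sum. We show that both are needed. If either $0$ or $+$ has no negative occurrence in a formula, then its proofs are separated by presheaves of finite sets on a finite poset (Theorem 6.5). These are a very small subclass of the stable models, and decidability follows. We thus obtain an exact list of the sets of connectives for which two-dimensional Kripke semantics is complete (Corollary 6.6).

### Irrelevant worlds

For the whole calculus we strengthen Kavvos's theorem in a second way. It suffices to use stable models that consist of the objects of a topos which are subsingletons over a fixed open part (Theorem 4.1). Such models are locally cartesian closed. They lead to a representation of every small model by sheaves on a topological space (Theorem 4.3).

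We do not settle whether equality is decidable for the whole calculus, or whether *finite* models with irrelevant worlds are complete for it.

### Roadmap

§2 gives the counterexamples. §3 proves a lemma about partial maps, which yields the representation theorems of §4 and the normal forms of §5. The finite models are built in §6.

## 2 Toposes as models of modal proofs

Types, or formulas, are built from countably many atoms by $1,\times,\to,0,+,\blacklozenge,\Box$. We write $\neg A$ for $A\to0$. An occurrence of a subformula is *negative* if it lies to the left of an odd number of arrows, and *positive* otherwise.

A *model* is a bicartesian closed category with an adjunction $\blacklozenge\dashv\Box$ of endofunctors and a choice of objects for the atoms. Let $\mathcal F$ be the free model. A *proof* of $A$ is a morphism $1\to A$ of $\mathcal F$, and $A\vdash B$ means that $\mathcal F(A,B)$ is non-empty. Proofs can be written as Fitch-style terms [7], but we work with $\mathcal F$ directly.

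A *Kripke model* is a model on a presheaf category, whose adjunction then corresponds to a profunctor [14]. It is *finite* if the base category is finite, and the profunctor and the atoms take values in finite sets.

Let $E$ be a subterminal object of a Grothendieck topos $\mathcal E$. Write $\mathcal E_E$ for the full subcategory of objects $P$ such that $P\times E$ is subterminal. We think of $E$ as the worlds where proofs are irrelevant. These $P$ are the separated objects for the closed topology $E\vee-$, so $\mathcal E_E$ is a quasitopos [13, A4.4]. Its limits and exponentials are those of $\mathcal E$. Its colimits are obtained by applying the reflection $\mathsf r$, which quotients by the relation $(x=y)\vee E$.

Here are two pairs of morphisms of $\mathcal F$, indexed by $j\in\{1,2\}$. First,
$$s_j:\neg\neg\Box0\times(\Box2\to2)\longrightarrow2$$
applies its second component to the transpose of the constant $\mathsf{in}_j$. Second, let $X=(p\to2)\to2$, let $e_j:X\to2$ be evaluation at the constant function $\mathsf{in}_j$, and let $\theta$ be the canonical map $\blacklozenge2\cong\blacklozenge1+\blacklozenge1\to2$. Put
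$$t_j=\theta\circ\blacklozenge e_j\circ\pi_2:\neg\blacklozenge\neg\neg p\times\blacklozenge X\longrightarrow2 .$$

**Theorem 2.1.** *The equations $s_1=s_2$ and $t_1=t_2$ hold in every model on an extensive category, hence in every model on a topos. Neither holds in $\mathcal F$.*

*Proof.* In an extensive model, let $Y$ be the summand on which $s_1$ and $s_2$ differ. The object $\blacklozenge(Y\times\Box0)$ maps to $0$, so it is initial. Hence there is only one map $Y\times\Box0\to\Box2$, and $s_1=s_2$ on $Y\times\Box0$. By disjointness of coproducts $Y\times\Box0$ is initial. So $Y$ maps to both $\neg\Box0$ and $\neg\neg\Box0$, and is initial.

Likewise write $X=X_=+X_{\ne}$, according to whether $e_1$ and $e_2$ agree. There is only one map $X_{\neq}\times\neg p\to(p\to2)$, so $X_{\neq}\times\neg p$ is initial and $X_{\neq}$ maps to $\neg\neg p$. Thus $\neg\blacklozenge\neg\neg p\times\blacklozenge X_{\neq}$ is initial. On the other summand $t_1=t_2$.

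For the second claim take covariant functors on the poset $\{r,a,b\}$ with $r<a$ and $r<b$, and list their values in this order. For $E\subseteq\{a,b\}$ define on $\mathcal E_E$
$$\blacklozenge P=\mathsf r\big(P(r),P(r),P(r)\big),\qquad \Box Q=\big(Q(r),1,1\big).$$
Maps $\blacklozenge P\to Q$ and maps $P\to\Box Q$ both amount to functions $P(r)\to Q(r)$, so these functors are adjoint.

If $E=\{a,b\}$ then $\Box0=(\emptyset,1,1)$, so $\neg\neg\Box0=1$. Both $2$ and $\Box2$ are $(2,1,1)$, and at the identity function $s_j$ takes the value $\mathsf{in}_j$.

If $E=\{b\}$ and $p=(\emptyset,1,\emptyset)$ then $\neg\neg p=p$ and $\blacklozenge p=0$, so $\neg\blacklozenge\neg\neg p=1$. The constant map $2\to(p\to2)$ is invertible, and its inverse is a point $f$ of $X$. As $\blacklozenge1=1$, we get a point $\blacklozenge f$ of $\blacklozenge X$, at which $t_j$ takes the value $\mathsf{in}_j$. In both models $\mathsf{in}_1\neq\mathsf{in}_2$. ∎

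## 3 Partial maps

In a topos, a distinction between proofs can make a formula true. In $\mathcal F$ it need not. We therefore keep track of case distinctions and provability separately.

We use the extensive completion of a distributive category $\mathcal C$, due to Cockett and Lack [8]. An object of $\mathcal C_{\rm ex}$ is a pair $(X,\varphi)$ with $\varphi:X\to2$. A morphism $(X,\varphi)\to(Y,\psi)$ is a map $f:X\to Y+1$ that is defined exactly on $\varphi$ and lands in $\psi$. Formally, $(\psi+1)f=\iota\varphi$, where $\iota:2\to2+1$ omits the second point. Composition is that of partial maps. We need the following facts from [8].

- $\mathcal C_{\rm ex}$ is extensive, with products $(X\times Y,\varphi\wedge\psi)$ and coproducts $(X+Y,[\varphi,\psi])$.
- The functor $IX=(X,\mathsf{true})$ preserves finite products and coproducts, and $IX\cong(X,\varphi)+(X,\neg\varphi)$.
- If $|\mathcal C|$ is the preorder reflection of $\mathcal C$, then $\mathcal C\to\mathcal C_{\rm ex}\times|\mathcal C|$ is full and faithful. That is, $I$ is bijective on every non-empty hom-set.

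Let $\mathcal C$ be a model. Since $\blacklozenge$ preserves finite coproducts, it extends to a functor on $\mathcal C_{\rm ex}$ that also does. It sends $(X,\varphi)$ to $(\blacklozenge X,\theta\circ\blacklozenge\varphi)$, and $f$ to $\blacklozenge X\to\blacklozenge Y+\blacklozenge1\to\blacklozenge Y+1$.

From now on $L\dashv G$ stands for either $-\times A\dashv A\to-$ or $\blacklozenge\dashv\Box$, with counit $\varepsilon$. In both cases $L$ extends to $\mathcal C_{\rm ex}$. The adjunction survives in the following form.

**Lemma 3.1 (Transposition).** *The map*
$$\mathcal C_{\rm ex}(Z,IGB)\to\mathcal C_{\rm ex}(LZ,IB),\qquad f\mapsto I\varepsilon\circ Lf,$$
*is a bijection whenever its domain is non-empty.*

*Proof.* The map is natural in $Z$, and the hypothesis makes $Z$ a retract of $Z\times IGB$. A retract of a bijection is a bijection. So we may assume that $Z=(X,\varphi)$ with $\mathcal C(X,GB)$ non-empty.

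For $IX$ in place of $Z$ the map is then the bijection $\mathcal C(X,GB)\cong\mathcal C(LX,B)$ of non-empty sets. As $L$ preserves coproducts, this bijection is the product of the maps for $(X,\varphi)$ and $(X,\neg\varphi)$. Hence both are bijections. ∎

## 4 Sheaves with irrelevant worlds

An *embedding* of models is a full and faithful functor that preserves the bicartesian closed structure and the adjunction.

We recall three facts from [15, §5], for a small distributive $\mathcal D$. The category $[\mathcal D^{\rm op},\mathbf{Set}]_\times$ is bicartesian closed, with exponentials as in presheaves. The Yoneda embedding $\mathbf y$ into it preserves finite products and coproducts. An endofunctor of $\mathcal D$ that preserves finite coproducts extends along $\mathbf y$ to a left adjoint, whose right adjoint is precomposition.

### 4.1 Completeness

**Theorem 4.1.** *Every small model $\mathcal C$ embeds into a stable model of the form $\mathcal E_E$.*

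*Proof.* Let $\mathcal D$ be the full subcategory of $\mathcal C_{\rm ex}\times|\mathcal C|$ on the pairs $(Z,S)$ for which there is a map $Z\to IS$. It is closed under finite products, finite coproducts and $\blacklozenge$, all taken componentwise. The functor $JX=(IX,X)$ is full and faithful and preserves this structure.

We claim that transposition is a bijection
$$\mathcal D\big((Z,S),JGB\big)\cong\mathcal D\big(L(Z,S),JB\big).$$
Both sides are empty unless $S\le GB$. In that case $Z$ maps to $IGB$, and Lemma 3.1 applies. It follows that $\mathbf yJ:\mathcal C\to[\mathcal D^{\rm op},\mathbf{Set}]_\times$ preserves exponentials and $\Box$, so it is an embedding.

Finite coproducts in $\mathcal D$ are stable under pullback. Indeed, a map $(Z,S)\to(Z_1,S_1)+(Z_2,S_2)$ splits $Z$ as $Z_1'+Z_2'$. The two pullbacks are $(Z'_j,S\times S_j)$, and their sum is $(Z,S)$. The initial object is strict. So finite coproduct decompositions form a pretopology. Let $\mathcal E$ be its topos of sheaves.

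Every product-preserving presheaf $P$ is a sheaf. Moreover each $P(0,S)$ is a subsingleton, because the codiagonal of $(0,S)$ is invertible. Conversely, let $P$ be a sheaf with this property. Coproduct injections are monic, and distinct injections intersect in an object of the form $(0,S)$. So every family over a decomposition is matching, and $P$ preserves products. Therefore $[\mathcal D^{\rm op},\mathbf{Set}]_\times=\mathcal E_E$ for $E=\mathbf y(0,1)$. ∎

Taking $\mathcal C=\mathcal F$ gives:

**Corollary 4.2.** *The locally cartesian closed stable models are complete for the equality of modal proofs.*

### 4.2 Spaces

The covering theorem of Butz and Moerdijk ([6]; see also [4, Appendix]) says that a Grothendieck topos $\mathcal E$ with enough points admits a connected, locally connected geometric morphism $\phi:\mathrm{Sh}(\mathfrak X)\to\mathcal E$ from the sheaves on a space. Thus $\phi^*$ is full and faithful, preserves exponentials, and has adjoints $\phi_!\dashv\phi^*\dashv\phi_*$.

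**Theorem 4.3.** *Every small model embeds into a model on $\mathrm{Sh}(\mathfrak X)_U$, for some space $\mathfrak X$ and open set $U$.*

*Proof.* We show that the topos of Theorem 4.1 has enough points. By stability of coproducts, the summands of an object $Y$ of $\mathcal D$ form a distributive lattice. The join of $Y_1$ and $Y_2$ is $Y_1+(Y_1'\cap Y_2)$, where $Y=Y_1+Y_1'$.

A prime filter $\mathfrak p$ of this lattice gives a flat functor $\operatorname{colim}_{Y'\in\mathfrak p}\mathcal D(Y',-)$. It sends covers to jointly surjective families, since every decomposition of a member of $\mathfrak p$ has a summand in $\mathfrak p$. So it is a point of $\mathcal E$.

Now let $P'\subseteq P$ be sheaves and $x\in P(Y)\setminus P'(Y)$. The summands on which $x$ lies in $P'$ form a proper ideal. At a prime filter disjoint from this ideal, the germ of $x$ is not in the stalk of $P'$. Hence there are enough points.

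Choose $\phi$ as above and let $U=\phi^*E$. The functor $\phi^*$ commutes with $\mathsf r$, so it restricts to a full and faithful bicartesian closed functor $\mathcal E_E\to\mathrm{Sh}(\mathfrak X)_U$. The restriction has left adjoint $\mathsf r\phi_!$. It has right adjoint $\phi_*$, because $\mathcal E(Q\times E,\phi_*P)\cong\mathrm{Hom}(\phi^*Q\times U,P)$ is a subsingleton. Equip the target with the composite adjunction
$$\phi^*\,\blacklozenge\,\mathsf r\phi_!\ \dashv\ \phi^*\,\Box\,\phi_* .$$
Since $\mathsf r\phi_!\phi^*\cong\mathrm{id}\cong\phi_*\phi^*$, the functor $\phi^*$ preserves the adjunction. ∎

By Theorem 2.1, $U$ cannot be taken empty, even for $\mathcal F$.

## 5 Normal forms

To build finite models we need normal forms in which each case distinction is made as early as possible. We adapt those of Altenkirch, Dybjer, Hofmann and Scott [2] to the modalities and to $0$.

A *context* is a list of typed variables and locks $\bullet$. We read $\cdot$ as $1$, $(\Gamma,x:A)$ as $\Gamma\times A$, and $(\Gamma,\bullet)$ as $\blacklozenge\Gamma$. The *expressions* over $\Gamma$ are defined by mutual induction, with the usual typing rules and up to renaming of bound variables.

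- An *edge* $e$ has a target context. If $\Gamma=\Delta,\bullet,\Gamma'$ with $\Gamma'$ lock-free, then $\bullet$ is an edge to $\Delta$. A neutral of type $\blacklozenge A$ is an edge to $(z:A)$.
- A *neutral* is a variable to the right of all locks, $\pi_jn$, $nV$, $\mathsf{out}_jn$, or $\mathsf{open}_em$. Here $\mathsf{out}_jn:A_j$ for $n:A_1+A_2$, and $\mathsf{open}_em:A$ for a neutral $m:\Box A$ over the target of $e$.
- A *guard* is a neutral of sum type (*binary*), a neutral of type $0$ (*nullary*), or $e\cdot\gamma$ for a guard $\gamma$ over the target of $e$, with the arity of $\gamma$.
- A *value* is a neutral of atomic type, $\langle\rangle$, $\langle V,V'\rangle$, $\mathsf{in}_jV$, $\mathsf{dia}_eV$, $\mathsf{abort}\,\gamma$ with $\gamma$ nullary, or $\Lambda T$. Here $\mathsf{dia}_eV:\blacklozenge A$ for $V:A$ over the target of $e$.
- A *table* $T$ is a finite set of binary guards, together with a function from their assignments in $\{1,2\}$ to values of one type, which depends on each of these guards. Any function of finitely many guards determines a unique table.

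It remains to explain $\Lambda T:GB$, which stands for both $\lambda$ and $\mathsf{shut}$. Let $\Gamma^+$ be $(\Gamma,x:A)$ or $(\Gamma,\bullet)$, according to $L$. A guard $\gamma$ over $\Gamma$ gives an *old* guard $\gamma^+$ over $\Gamma^+$, namely $\gamma$ or $\bullet\cdot\gamma$. All other guards are *new*. In $\Lambda T$, the table is over $\Gamma^+$, has type $B$, and depends only on new guards.

By induction we have the *subformula property*: inside a closed value of type $A$, the types of neutrals and bound variables are negative subformulas of $A$, and those of values are positive subformulas.

### 5.1 States

A *state* $\sigma$ over $\Gamma$ is a finite partial map from binary guards to $\{1,2\}$. Put $\sigma_e(\gamma)=\sigma(e\cdot\gamma)$ and $\sigma^+(\gamma^+)=\sigma(\gamma)$. A state $\tau$ *settles* $T$ if $T$ has a constant value $T(\tau)$ on the assignments that agree with $\tau$.

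We define inductively when $\sigma$ *admits* an expression. A *cover* of $\sigma$ is the set of leaves of a finite tree with root $\sigma$, in which a node branches on the two outcomes of an undecided binary guard that it admits.

- $\sigma$ admits $\mathsf{out}_jn$ if it admits $n$ and $\sigma(n)=j$.
- $\sigma$ admits $\mathsf{open}_eM$, $\mathsf{dia}_eM$ or $e\cdot M$ if it admits $e$ and $\sigma_e$ admits $M$.
- $\sigma$ admits $\Lambda T$ if $\sigma^+$ has a cover whose members $\tau$ settle $T$ and admit $T(\tau)$.
- $\sigma$ admits any other expression if it admits its immediate subexpressions.

**Lemma 5.1.**

1. *Admissibility is preserved by enlarging the state and by inserting variables anywhere in the context. If $\mathcal U$ covers $\sigma$ and $\sigma\subseteq\sigma'$, then the states $\sigma'\cup\tau$, for $\tau\in\mathcal U$ compatible with $\sigma'$, cover $\sigma'$.*
2. *If $\tau$ admits $\gamma^+$, then its old part, as a state over $\Gamma$, admits $\gamma$.*
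3. *If $\mathcal U$ covers $\sigma^+$, then $\sigma$ has a cover $\mathcal V$ with this property: whenever $\sigma'\in\mathcal V$ and $\tau\in\mathcal U$ is compatible with $\sigma'^+$, the old part of $\tau$ is contained in $\sigma'$.*

*Proof.* (1) Induct on derivations. In each tree, skip the guards that are already decided.

(2) For a lock this is the definition. For a variable $x$, in any position of the context, we show by induction that deleting the guards that mention $x$ from the state preserves admissibility of expressions that do not mention $x$. The only case to consider is $\Lambda T$. Prune its tree, keeping one branch at each guard that mentions $x$. The other guards remain admitted by induction. The leaves still settle $T$, because no guard of $T$ mentions $x$, and they admit its values by induction.

(3) Consider the finitely many $\gamma$ such that the tree of $\mathcal U$ branches on $\gamma^+$. Starting from $\sigma$, branch on such guards for as long as one is admitted and undecided. This gives $\mathcal V$. Now follow the path to $\tau$. Suppose the old part of the current node lies in $\sigma'$, and the next guard is $\gamma^+$. Then $\sigma'$ admits $\gamma$ by (2) and (1). So $\sigma'$ decides $\gamma$, and by compatibility it agrees with $\tau$. ∎

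### 5.2 Evaluation

Fix a model $\mathcal C$, work in $\mathcal C_{\rm ex}$, and omit $I$. A *part* of an object is a summand. As $\mathcal C_{\rm ex}$ is extensive and $L$ preserves finite coproducts, $L$ preserves parts, their intersections and their preimages.

We define by recursion when an expression $M$ over $\Gamma$ *evaluates* on a part $Y$ of $\Gamma$ to a map $f$ out of $Y$, written $M\Downarrow_Yf$. The codomain is the type of $M$, except that it is $\blacklozenge\Delta$ for an edge to $\Delta$, and $2$ or $0$ for a guard. We write $Y\models\sigma$ if each guard decided by $\sigma$ evaluates on $Y$ to the constant that $\sigma$ prescribes.

- Variables and $\bullet$ evaluate to projections. Projection, application, tupling and injection have their usual meaning.
- $\mathsf{out}_jn\Downarrow_Yf$ if $n\Downarrow_Y\mathsf{in}_jf$. As a guard, a neutral evaluates to its tag. The value $\mathsf{abort}\,\gamma$ evaluates just when $Y=0$.
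- Say that $e$ *leads* from $Y$ to a part $Z$ of its target if it evaluates on $Y$ to a map that factors through some $\ell:Y\to\blacklozenge Z$. If moreover $M\Downarrow_Zf$, then $\mathsf{dia}_eM$, $\mathsf{open}_eM$ and $e\cdot M$ evaluate to $\blacklozenge f\circ\ell$, followed respectively by the identity, by $\varepsilon$, and by $\theta$ (or $\blacklozenge0\cong0$).
- $T\Downarrow_Yf$ if $Y$ is a finite sum of parts $Y_k\models\tau_k$, where $\tau_k$ is a state on guards of $T$ that settles $T$, and $T(\tau_k)$ evaluates on $Y_k$ to the restriction of $f$.
- $\Lambda T\Downarrow_Yf$ if $T\Downarrow_{LY}\varepsilon\circ Lf$.

**Lemma 5.2.**

1. *Evaluation is stable under passing to smaller parts, and under pullback along the projections that forget variables.*
2. *An expression evaluates to at most one map on each part.*
3. *Let $Y\models\sigma$. Every expression admitted by $\sigma$ evaluates on $Y$. Every cover $\mathcal U$ of $\sigma$ gives a decomposition $Y=\coprod_{\tau\in\mathcal U}Y_\tau$ with $Y_\tau\models\tau$.*

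*Proof.* Parts (1) and (2) are by induction on expressions. For (1), use that $\blacklozenge$ preserves preimages. For (2), an edge that leads to $Z$ and to $Z'$ leads to $Z\cap Z'$, where the induction hypothesis applies. For a table, intersect the two decompositions. An intersection is empty if the two states conflict, and otherwise they select the same value. For $\Lambda T$ use Lemma 3.1.

For (3) we must check the non-emptiness hypothesis of Lemma 3.1. Let $\ulcorner\sigma\urcorner$ be the product of

- the types of the variables to the right of all locks,
- the type $A_j$, for each neutral $n:A_1+A_2$ with $\sigma(n)=j$, and
- $\blacklozenge\ulcorner\sigma_e\urcorner$, for each edge $e$ that is $\bullet$ or has $\sigma_e\neq\emptyset$.

The recursion terminates, as each step removes a lock or shortens the guards.

Suppose $\sigma$ admits $M$. We claim that $\ulcorner\sigma\urcorner$ proves $A$ if $M$ is a neutral or value of type $A$; that it proves $\blacklozenge\ulcorner\sigma_e\urcorner$ if $M$ is an edge $e$; and that it proves the sum of the $\ulcorner\sigma[M\mapsto j]\urcorner$ if $M$ is an undecided guard, the sum being empty for a nullary guard. This follows by induction on derivations. The case $e\cdot\gamma$ uses that $\blacklozenge$ preserves sums. For $\Lambda T:GB$ we have $L\ulcorner\sigma\urcorner\vdash\ulcorner\sigma^+\urcorner\vdash\sum_\tau\ulcorner\tau\urcorner\vdash B$.

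Next, if $Y\models\sigma$ and $e$ evaluates on $Y$, then $e$ leads to a part satisfying $\sigma_e$. Indeed, each decision in $\sigma_e$ supplies a part satisfying it, and we intersect these parts. By recursion we obtain a map $Y\to\ulcorner\sigma\urcorner$.

Now prove (3) by induction on derivations. A cover is realized by evaluating its guards in turn and taking preimages. The clauses with edges follow from the last paragraph. For $\Lambda T:GB$ we have $LY\models\sigma^+$, so $T$ evaluates on $LY$ by induction. There is a map $Y\to\ulcorner\sigma\urcorner\to GB$, so Lemma 3.1 provides the transpose. The other cases are immediate. ∎

### 5.3 Normalization

**Theorem 5.3.** *For every proof $s$ of $A$ there is a closed value of type $A$ that evaluates to the interpretation of $s$ in every model.*

*Proof.* The interpretation $\mathcal F\to\mathcal C$ extends to the extensive completions and preserves each clause of evaluation. So it suffices to treat $\mathcal F$.

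*Worlds.* A *world* is a triple $w=(\Gamma,\sigma,Y)$ with $Y\models\sigma$. An *extension* of $w$ inserts variables, enlarges the state, and has a part that projects into $Y$. We restrict maps along extensions silently. A *cover* of $w$ is a cover of $\sigma$ with its decomposition of $Y$. A *link* $w\rightsquigarrow(\Delta,\tau,Z)$ is an edge $e$ to $\Delta$, admitted by $\sigma$, that leads from $Y$ to $Z$ and has $\tau\subseteq\sigma_e$. We write $\ell:Y\to\blacklozenge Z$ for its map.

Covers compose, and pull back along extensions by Lemma 5.1(1). They also pull back along links: prefix the guards by $e$, and take the parts $\ell^{-1}\blacklozenge Z_\tau$. In both cases the incompatible leaves have empty parts, by Lemma 5.2(2). Links pull back along extensions, by taking the preimage of $Z$.

A world is *refuted* if its state admits a nullary guard. Its part is then empty. A property holds *locally* at $w$ if it holds at every unrefuted member of some cover of $w$.

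*The predicate.* Define sets $R_A(w)$ of maps $t:Y\to A$ as follows.

| Type | $t$ belongs if |
|---|---|
| $p$ | locally, an admitted neutral evaluates to $t$ |
| $1$ | always |
| $A\times B$ | both components belong |
| $0$ | some cover of $w$ has only refuted members |
| $A_1+A_2$ | locally, $t=\mathsf{in}_ja$ with $a\in R_{A_j}$ |
| $\blacklozenge A$ | locally, $t=\blacklozenge a\circ\ell$ for a link to some $v$ and $a\in R_A(v)$ |
| $A\to B$ | $t(a)\in R_B(v)$ for all extensions $v$ of $w$ and all $a\in R_A(v)$ |
| $\Box A$ | $\varepsilon\circ\blacklozenge t\circ\ell\in R_A(u)$ for all extensions $v$ of $w$ and all links $u\rightsquigarrow v$ |

By induction on types and the pullback properties above, membership is preserved by extensions, and holds whenever it holds locally.

Every morphism of $\mathcal F$ preserves $R$, by induction on its construction. The cartesian closed cases are the usual ones for Kripke predicates. Injections are immediate, and copairing and $0\to A$ use locality. If $f:\blacklozenge A\to B$ and $g:A\to\Box B$ are transposes, then
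$$f\circ\blacklozenge a\circ\ell=\varepsilon\circ\blacklozenge(ga)\circ\ell .$$
So $g$ preserves $R$ if $f$ does, and conversely by locality.

*Reflection and reification.* We prove two claims by induction on $A$.

(a) If an admitted neutral evaluates to $t$ at $w$, then $t\in R_A(w)$.

(b) If $t\in R_A(w)$, then on each member of some cover of $w$ an admitted value evaluates to $t$.

At refuted worlds, (b) is witnessed by $\mathsf{abort}$. Atoms, $0$ and $1$ are then immediate, and products use a common refinement of two covers.

For sums, (a) follows by branching on $n$, if it is undecided, and reflecting $\mathsf{out}_jn$. For (b), compose covers.

For $\blacklozenge A$, a neutral is itself a link to the world $((z:A),\emptyset,A)$, where we reflect $z$. This gives (a). For (b), reify $a$ at $v$, pull the cover back along the link, and use $\mathsf{dia}_e$.

For (a) at $A\to B$, reify the argument as $V$ on a cover, reflect $nV$, and use locality. For (a) at $\Box B$, reflect $\mathsf{open}_en$.

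It remains to prove (b) at $GB$. Let $w^+=(\Gamma^+,\sigma^+,LY)$. Then $\varepsilon\circ Lt\in R_B(w^+)$, either by reflecting the new variable or by the link $\bullet:w^+\rightsquigarrow w$. By induction we obtain a cover $\mathcal U$ of $w^+$ and values $V_\tau$. Take $\mathcal V$ from Lemma 5.1(3), and fix $\sigma'\in\mathcal V$.

For every assignment $\beta$ to all new guards, $\sigma'^+\cup\beta$ contains exactly one $\tau\in\mathcal U$. The function $\beta\mapsto V_\tau$ determines a table $T$ on new guards. Pulling $\mathcal U$ back to $\sigma'^+$ shows that $\sigma'$ admits $\Lambda T$, and that $\Lambda T$ evaluates to $t$ on $Y_{\sigma'}$. This proves (b).

Finally, $s\in R_A(\cdot,\emptyset,1)$. There are no guards over the empty context, so (b) gives a single value. ∎

We call such a value a *normal form* of $s$. By Lemma 5.2(2) and faithfulness of $I$, proofs with a common normal form are equal.

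## 6 Finite models

Let $N$ be a fresh atom. Interpreting $\blacklozenge$ as $N\times-$ and $\Box$ as $N\to-$ gives a functor $(-)^\circ$ from $\mathcal F$ to a free bicartesian closed category. Scherer's theorem [17] states that distinct parallel morphisms of a bicartesian closed category free on a set of atoms are separated by an interpretation in finite sets.

### 6.1 Without negative falsity

Suppose that $0$ does not occur negatively in $A$. We construct one model in $\mathbf{Set}$ from which normal forms can be read off.

In this subsection, call a type negative (positive) if it is an atom or a negative (positive) subformula of $A^\circ$. Let $\Theta$ be a lock-free context with a countably infinite supply of variables of each negative type. Neutrals over $\Theta$ have negative types, and values of positive type contain no $\mathsf{abort}$.

Choose an assignment $\alpha$ to all guards over $\Theta$ that is *generic* in the following sense. For every variable $x$ of negative type, and every state $\beta$ over $(\Theta,x)$ whose guards all mention $x$, there are infinitely many variables $c$ of $\Theta$ with
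$$\alpha(\gamma[c/x])=\beta(\gamma)\quad\text{for all }\gamma\in\operatorname{dom}\beta .$$
To obtain $\alpha$, list the countably many $\beta$, each infinitely often. Meet each requirement with a variable that occurs neither in $\beta$ nor in the finitely many guards assigned so far. Assign the remaining guards arbitrarily.

Interpret each atom, including $N$, as the set of neutrals of that type over $\Theta$. By induction on types we define an element ${\uparrow}n$ for each neutral $n$, and a relation $V\Vdash d$ between values and elements of positive type. We also check that each $d$ is related to at most one $V$.

- At atoms, ${\uparrow}n=n$ and $\Vdash$ is equality. Finite products are treated componentwise, and at $0$ the relation is empty.
- At sums, ${\uparrow}n=\mathsf{in}_j{\uparrow}(\mathsf{out}_jn)$ for $j=\alpha(n)$. The related pairs are $\mathsf{in}_jV\Vdash\mathsf{in}_jd$ with $V\Vdash d$.
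- At function types, $({\uparrow}n)(d)={\uparrow}(nV)$ if $V\Vdash d$. If there is no such $V$, the result is ${\uparrow}c_0$ for a fixed variable $c_0$ of the result type.
- $\lambda x.T\Vdash f$ if $T[c/x](\alpha)\Vdash f({\uparrow}c)$ for all but finitely many variables $c$ of the type of $x$.

For uniqueness in the last clause, distinct tables $T,T'$ differ at some state $\beta$ on their guards. Genericity gives infinitely many fresh $c$ with $T[c/x](\alpha)\ne T'[c/x](\alpha)$, and uniqueness at the result type applies.

Make this a model by $\blacklozenge=N\times-$ and $\Box=(-)^N$. We now translate modal expressions into expressions over $\Theta$. We only consider expressions that obey the subformula property for $A$.

A *naming* $\nu$ of $\Gamma$ assigns a neutral of type $B^\circ$ to each variable $x:B$, and a variable of type $N$ to each lock. These must have pairwise disjoint sets of free variables. Each edge gets a name $\hat e:N$ and a naming $\nu_e$ of its target. For $e=\bullet$ these are the name of the last lock and the restriction of $\nu$. For $e=n$ they are $\hat e=\pi_1n^\nu$ and $\nu_e(z)=\pi_2n^\nu$. Put $x^\nu=\nu(x)$ and
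$$(\mathsf{open}_em)^\nu=m^{\nu_e}\,\hat e,\qquad(\mathsf{dia}_eV)^\nu=\langle\hat e,V^{\nu_e}\rangle,\qquad(e\cdot\gamma)^\nu=\gamma^{\nu_e},\qquad(\Lambda T)^\nu=\lambda c.\,T^{\nu,c},$$
where $c$ is fresh. The translation commutes with the other formers, and acts on both the guards and the values of a table.

**Lemma 6.1.** *The translation is well defined. For each naming it is injective on guards, and on values of a given type.*

*Proof.* We induct on size, for all namings at once. We prove injectivity for all *routes* $e_1\cdots e_k\cdot m$, where $m$ is a neutral of any type. Routes are translated as guards are.

The translation of a route is some $\nu(x)$ followed by eliminations. By disjointness, it determines $x$ and these eliminations. If there are none, the route consists of $x$ and the locks that follow it in $\Gamma$. Otherwise consider the last elimination and the type that it eliminates.

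- If the type is $N\times B^\circ$, the route ends in $n\cdot z$. The shorter route ending in $n$ is determined by induction.
- If the type is $N\to B^\circ$, the route ends in $\mathsf{open}_em'$. The smaller route ending in $e\cdot m'$ is determined by induction.
- Otherwise $m$ ends in the same elimination. Induction determines the edges and the eliminated neutral, and then the argument, if there is one.

These cases are exclusive because $N$ is fresh. Injectivity on values follows componentwise, as $\hat e$ determines $e$. In particular, a translated table depends on exactly the translations of the original guards.

Finally, new guards of $T$ must translate to guards that mention $c$. Occurrences of variables survive translation. For $n\cdot\gamma$ this is because the translation begins with $\pi_2n^\nu$. This settles the case of a bound variable. Over $(\Gamma,\bullet)$ no variable is accessible, so every neutral is obtained by eliminations from some $\mathsf{open}_em$. Here $e$ is the lock or a smaller neutral, so $\hat e$ mentions $c$ by induction. A new guard is such a neutral, or begins with one. ∎

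Let $\rho_\nu$ be the element of $\Gamma$ obtained by applying $\uparrow$ to each entry of $\nu$. We identify $\mathbf{Set}_{\rm ex}$ with $\mathbf{Set}$.

**Lemma 6.2.** *Suppose $M\Downarrow_Yf$ and $\rho_\nu\in Y$. Then $f(\rho_\nu)$ equals ${\uparrow}M^\nu$ for a neutral, $\alpha(M^\nu)$ for a guard, and $(\hat e,\rho_{\nu_e})$ for an edge $e$. For a value, $M^\nu\Vdash f(\rho_\nu)$.*

*Proof.* Induct on $M$. For $\mathsf{out}_jn$, the element ${\uparrow}n^\nu$ has tag $j$, so $\alpha(n^\nu)=j$ and the claim follows. For $nV$, the value $V^\nu$ is related to the argument, so the result is ${\uparrow}(n^\nu V^\nu)$. If $e$ leads from $Y$ to $Z$ then $\rho_{\nu_e}\in Z$, so the induction hypothesis applies across edges.

For $\Lambda T$, let $c$ not occur in $\nu$. Then $\rho_{\nu,c}\in LY$ lies in a part satisfying some $\tau$ that settles $T$. By the claim for guards, $T^{\nu,c}(\alpha)=T(\tau)^{\nu,c}$. By the claim for values, this is related to $f(\rho_\nu)({\uparrow}c)$. The other cases unfold the definitions. ∎

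**Theorem 6.3.** *Let $0$ have no negative occurrence in $A$, and let $s\neq t$ be proofs of $A$. Then $s^\circ\neq t^\circ$. Hence $s$ and $t$ are separated in finite sets, with $\blacklozenge=N\times-$ and $\Box=(-)^N$ for a finite set $N$.*

*Proof.* Let $V,V'$ be normal forms of $s,t$. If $s^\circ=t^\circ$, then both proofs denote the same element of the model above. By Lemma 6.2 the translations of $V$ and $V'$ are both related to it, so they coincide. Then $V=V'$ by Lemma 6.1, and so $s=t$. The last claim follows from Scherer's theorem. ∎

### 6.2 Without negative disjunction

In this case we obtain the stronger form of finite completeness that Statman proved for the pure calculus [18].

**Theorem 6.4.** *Let $+$ have no negative occurrence in $A$. For each proof $s$ of $A$ there is a finite Kripke model, on a poset, that separates $s$ from every other proof of $A$.*

*Proof.* Closed values of type $A$ contain no binary guards, so their tables are constant. They are therefore ordinary terms, with a total denotation in every model. By induction and Lemma 3.1, evaluation is a restriction of this denotation. Fix a normal form $V$ of $s$, with names chosen for its bound variables.

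*The model.* In the Lindenbaum algebra, let $H$ be the finite bounded sublattice generated by the subformulas of $A$ and of the contexts occurring in $V$. Write $|B|$ for the class of $B$, and $\delta u$ for the least element of $H$ above $\blacklozenge u$. For these subformulas, $\delta|B|=|\blacklozenge B|$, and $u\le|\Box B|$ iff $\delta u\le|B|$.

We use contravariant presheaves on $W=H\setminus\{0\}$. For $u\in H$, let ${\downarrow}u$ be the subterminal presheaf of worlds below $u$.

Let $\Sigma$ be the finite set of neutrals and edges in $V$, and let $K=\Omega^\Sigma$. We call elements of $K$ *codes*, and write $M\in\kappa$ when the $M$-component of $\kappa$ is true. To define a natural map into $K$, it suffices to say when each $M$ belongs to the result, by a condition stable under restriction. Let $\{M\}$ be the global code that is true at $M$ and false elsewhere. Put
$$[\![p]\!]=K\times{\downarrow}|p|,\qquad(\blacklozenge P)(w)=K(w)\times\!\!\coprod_{u\,:\,w\le\delta u}\!\!P(u),\qquad(\Box Q)(u)=\prod_{u'\le u}\mathrm{Hom}(K\times{\downarrow}\delta u',Q).$$
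Maps $\blacklozenge P\to Q$ and maps $P\to\Box Q$ both amount to families of functions $P(u)\to\mathrm{Hom}(K\times{\downarrow}\delta u,Q)$. So this is a finite Kripke model. Atoms not in $A$ may be interpreted as $1$.

*Reflection and recognition.* By induction on subformulas $B$ of $A$ we construct the following. For negative $B$, we define a map ${\uparrow}:K\times{\downarrow}|B|\to[\![B]\!]$. For positive $B$, we show that $[\![B]\!](w)\neq\emptyset$ implies $w\le|B|$, and we define a subpresheaf $\mathrm{Rec}_U\subseteq[\![B]\!]$ for each value $U:B$ in $V$.

The map $\uparrow$ is the identity at atoms, and is trivial at $0$ and $1$. The other cases are these.

- At a product, the $j$th component of ${\uparrow}\kappa$ is $\uparrow$ of the code $\{\pi_jn: n\in\kappa\}$.
- At $B\to C$, the element $({\uparrow}\kappa)(a)$ is $\uparrow$ of the code $\{nU: n\in\kappa,\ a\in\mathrm{Rec}_U\}$. The world of $a$ is below $|B|$, hence below $|C|$, as required.
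- At $\blacklozenge B$, put ${\uparrow}\kappa=(\kappa,|B|,{\uparrow}\{z\})$.
- At $\Box B$, the $u'$-component of ${\uparrow}\kappa$ sends $\kappa'$ to $\uparrow$ of the code $\{\mathsf{open}_em: e\in\kappa',\ m\in\kappa|_{u'}\}$.

The bound on worlds at $B\to C$ follows by applying a function to ${\uparrow}\emptyset$ at $w\wedge|B|$, unless that meet is $0$. At $\Box B$, apply the $w$-component to the empty code at $\delta w$, unless that is $0$. The other cases are direct.

For atomic values, $\mathrm{Rec}_n=\{\kappa: n\in\kappa\}$. For pairs, $\mathrm{Rec}$ is the product, and for injections it is the image. For $\langle\rangle$ and $\mathsf{abort}$ it is everything. Further:

- $f\in\mathrm{Rec}_{\lambda x.U}$ if $f({\uparrow}\{x\})\in\mathrm{Rec}_U$ at all smaller worlds where ${\uparrow}\{x\}$ exists;
- $f\in\mathrm{Rec}_{\mathsf{shut}\,U}$ if every component of $f$ sends $\{\bullet\}$ into $\mathrm{Rec}_U$;
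- $(\kappa,u,a)\in\mathrm{Rec}_{\mathsf{dia}_eU}$ if $e\in\kappa$ and $a\in\mathrm{Rec}_U$.

*Separation.* Call $\rho\in[\![\Gamma]\!](w)$ *labelled* if each variable $x$ has the value ${\uparrow}\{x\}$ and each lock carries the code $\{\bullet\}$. At such a $\rho$, every neutral $n$ denotes ${\uparrow}\kappa(n)$, where $\kappa(n)$ is computed from $\kappa(x)=\{x\}$ by the clauses above. Every edge $e$ denotes a triple $(\kappa(e),u,\rho_e)$ with $\rho_e$ labelled.

Let $M$ be a subexpression of $V$, and $M'$ an expression of the same kind over the same context. Say that $M'$ *matches* $M$ at $\rho$ if $M\in\kappa(M')$, for neutrals and edges, or if $[\![M']\!]\rho\in\mathrm{Rec}_M$, for values of one type. By induction on $M$, it matches itself at every labelled $\rho$. For binders this is because the tests extend $\rho$ to labelled environments.

If $\Gamma$ occurs in $V$ and $\Gamma\nvdash0$, there is a *principal* labelled environment at the world $|\Gamma|$. In it, the lock following a prefix $\Delta$ carries the world $|\Delta|$. We claim that if $M'$ matches $M$ there, then the two have the same type and are equal in $\mathcal F$.

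Induct on $M$. Neither expression is an $\mathsf{abort}$, as $\Gamma\nvdash0$. So matching forces $M'$ to have the same outermost former as $M$, with matching immediate subexpressions.

- Across an edge, first apply the induction hypothesis to the edges, which therefore have the same target. That target is consistent, and $\rho_e$ is principal.
- Under a binder, rename the bound variable of $M'$ to that of $M$. If $\Gamma^+\vdash0$, the bodies are equal. Otherwise the tests include the principal environment of $\Gamma^+$.

The other cases follow componentwise, which proves the claim.

If $t$ has the same denotation as $s$, then its normal form matches $V$ over the empty context. Hence $t=s$. ∎

### 6.3 Completeness

**Theorem 6.5.** *Suppose that $A$ has no negative occurrence of $0$, or no negative occurrence of $+$, or no modality. Then any two distinct proofs of $A$ are separated by a finite Kripke model on a poset, which is also a stable model. Equality of proofs of such formulas is decidable.*

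*Proof.* The first two cases are Theorems 6.3 and 6.4. In the third, normal forms contain no modal constructs, so their evaluation does not depend on the adjunction. Apply Theorem 5.3 to $\mathcal F$, and to $\mathcal F$ with identity modalities. By Lemma 5.2(2), every proof of $A$ equals the result of erasing its modalities, and Scherer's theorem applies.

In each poset used there is a top element, and any two elements have a meet or no common lower bound. So the finite sums of representables form a distributive category $\mathcal D$, and the presheaf category is $[\mathcal D^{\rm op},\mathbf{Set}]_\times$.

To decide equality, enumerate equational derivations and finite Kripke models in parallel. ∎

Together with Theorem 2.1, whose two equations use one modality each, this gives the classification.

**Corollary 6.6.** *Let $\Phi\subseteq\{0,+,\blacklozenge,\Box\}$. For proofs of formulas built from atoms, $1,\times,\to$ and $\Phi$, the following are equivalent.*

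1. *Finite Kripke models are complete.*
2. *Kripke models are complete.*
3. *Models on toposes are complete.*
4. *$\Phi$ omits $0$, or omits $+$, or omits both modalities.*

## 7 Related work

### Completeness in sets

Completeness of sets for the pure calculus is due to Friedman [12], and finite completeness to Statman [18]. Dougherty and Subrahmanyam [9] added binary sums, using infinite sets. Scherer [17] added the empty type and obtained finite sets. The relation $\Vdash$ of §6.1 is a form of Friedman's partial surjection, and the passage to finite sets there rests on Scherer's theorem. The codes of §6.2 are close in spirit to Salvati's recognizers for single terms [16].

### Modal proofs

Clouston [7] gave the Fitch-style calculus with $\blacklozenge$ and its categorical semantics, and noted that its normal terms lack the subformula property. Using neutrals of type $\blacklozenge A$ as edges avoids that problem. Our treatment of locks follows [20], and logical predicates with covers come from [2, 5, 11]. The functor $(-)^\circ$ resembles the standard translation of $\Box$-proofs into predicate logic studied by Abe [1].

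At the level of provability, the finite model property for this logic is due to Dzik, Järvinen and Kondo [10]. The lattice $H$ is the familiar McKinsey–Tarski construction. Valliappan [19] gives constructive completeness theorems for provability using covers.

### Representation theorems

The embedding into $\mathcal C_{\rm ex}\times|\mathcal C|$ is Cockett and Lack's [8]. What §4 adds is a subcategory in which exponentials and $\Box$ are preserved. The use of the covering theorem follows Awodey [3] and Awodey and Butz [4], whose representations need no irrelevant worlds. Theorem 2.1 shows that modal proofs do need them.
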